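\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,graphicx}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Neg}{\operatorname{neg}}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
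\newcommand{\cC}{\mathcal C}
\newcommand{\half}{\tfrac12}

\numberwithin{equation}{section}

\begin{document}
\title[Scattering and transfer in arbitrary rank]{Scattering operators and horospherical limits of transfer operators in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For split affine homogeneous spherical varieties of rank one over a $p$-adic field, Sakellaridis expressed the scattering operator through the gamma factors of an $L$-value, and deduced a formula for the horospherical limit of the transfer operator from the Kuznetsov formula. We extend both formulas to arbitrary rank. The scattering operators of the most continuous spectrum are computed for all characters, and for every unimodular quasi-affine homogeneous spherical variety of a split group, in any rational form. They are products of abelian gamma factors with a Radon transform when there are no roots of type $N$, and products of explicit matrices in general. For affine varieties without roots of type $N$, the horospherical transfer operator is a product of multiplicative Fourier convolutions, one for each positive weight of the $L$-value.
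\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Outline}

\subsubsection{}
Let $G$ be a split connected reductive group over a $p$-adic field $F$, and let $X$ be an affine homogeneous spherical $G$-variety. The relative Langlands program predicts a comparison between $(X\times X)/G$ and the Kuznetsov quotient of the split group $G^*$ whose dual group is that of $X$. The comparison should be given by a \emph{transfer operator} between test measures, under which relative characters correspond. In rank one, Sakellaridis constructed transfer operators out of Fourier convolutions that are dictated by the $L$-value of $X$ \cite{Sa21}.

In \cite{Sa24} he explained their shape by passing to the asymptotic cone $X_\emptyset$. For the split affine varieties of rank one, he showed that the scattering operator on $X_\emptyset$ is a Radon transform multiplied by gamma factors of the $L$-value \cite[\S 2.4]{Sa24}. He deduced that the transfer operator in the horospherical limit is given by the same Fourier convolutions \cite[\S 3.4]{Sa24}. The two basic cases had been treated in \cite{Sa22}. The purpose of the present paper is to prove these two formulas without restriction on the rank.

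\subsubsection{}
Section \ref{sec:scattering} concerns scattering. There $X$ need only be quasi-affine with an invariant measure. It need not be wavefront, and its stabilizers need not be split or connected. Theorem \ref{thmsimple} gives the functional equation for every simple reflection of the little Weyl group $W_X$. It includes the roots of type $N$, which occur for instance in $\mathrm O_n\backslash\GL_n$ and for which scattering is given by a matrix.

When there are no roots of type $N$, Theorem \ref{thmscattering} gives a closed formula for every $w\in W_X$. We construct a $W_X$-stable multiset $\Theta$ of pairs $(\theta,s)$, each consisting of a cocharacter of the Cartan torus of $X$ and a positive half-integer, such that
\[
\mathscr S_{w,\chi}=\prod_{\gamma>0>w\gamma}\gamma(\chi,-\check\gamma,0,\psi)\prod_{\substack{(\theta,s)\in\Theta\\ \theta>0>w\theta}}\gamma(\chi,\theta,1-s,\psi)\cdot(\text{a Radon transform}).
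\]
For non-split forms, some of the factors with $s=\frac12$ carry a quadratic twist. The multiset $\Theta$ is read off from the colors of $X$ and from its Arthur $\SL_2$.

In Section \ref{sec:degeneration} we take $X$ to be affine, and apply this formula to the longest element of $W_X$. Theorem \ref{thmtransfer} states that test functions for $X$ and for the Kuznetsov formula have the same most continuous relative characters if and only if their horospherical orbital integrals are related by an explicit product of Fourier convolutions, indexed by the positive half of $\Theta$.

\subsubsection{}
The identification of scattering operators was left as a problem in \cite{DHS}, and the expectation that gamma factors appear is discussed in \cite{BP}. For unramified characters, the existence of functional equations is proved in \cite{Sa08}. For varieties with good reduction, \cite{Sa13} gives an algorithm for these equations, and a closed formula in terms of translates of colors under additional assumptions. A related reduction to small prehomogeneous spaces is due to Hironaka \cite{Hi}. For particular symmetric pairs, gamma factors have also been found for non-abelian inducing data; see for example \cite{Ma}. The shape of $\Theta$ is the one suggested by \cite{Sa13,SW,BZSV}.

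Like \cite{Sa13,Sa24}, we move among Borel orbits using the action of Knop \cite{Kn95} and the paths of Brion \cite{Br}. We normalize intertwining operators in the manner of Braverman and Kazhdan \cite{BK}. Two further arguments allow us to treat every variety. The first is Lemma \ref{lemmatwist}, which determines the beta integral at the bottom of a path by a computation with divisors, without any knowledge of the stabilizer. The second is a positivity argument in the proof of Theorem \ref{thmscattering}, which assembles the contributions of the simple roots into a $W_X$-stable multiset. The only classification that we use is the list of spherical roots.

\subsubsection{}
We do not construct the transfer operator for $X$ itself in higher rank; we determine what its horospherical limit must be. This limit is defined on a natural space of measures containing the horospherical orbital integrals of both sides. Unlike the rank-one statement of \cite{Sa24}, ours does not assert an inclusion between the two subspaces that those integrals generate. We also do not treat the intermediate boundary degenerations, or transfer in the presence of roots of type $N$.

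\subsection{Notation}

The field $F$ is a finite extension of $\mathbb Q_p$, and $\psi$ is a nontrivial additive character. We use the self-dual measure $dx$, and put $d^\times x=dx/|x|$. For a character $\nu$ of $F^\times$, let
\[
\Gamma(\nu)=\lim_{R\to\infty}\int_{|x|\le R}\nu(x)\psi(x)\,d^\times x,
\]
continued rationally from $\Re\nu>0$. This is the inverse of Tate's factor $\gamma(\nu,0,\psi^{-1})$. Its only pole is at $\nu=1$, its only zero is at $\nu=|\cdot|$, both are simple, and
\begin{equation}\label{reflection}
\Gamma(\nu)\Gamma(\nu^{-1}|\cdot|)=\nu(-1).
\end{equation}
For a quadratic \'etale algebra $E=F[\sqrt d]$, define $\Gamma_E$ in the same way using $\psi\circ\tr$, and let $\eta_d$ be the associated character of $F^\times$. For $\eta=\eta_d$ we set
\[
\Gamma_\eta(\nu)=\Gamma_E(\nu\circ\Nm)/\Gamma(\nu)=\lambda_\eta\,\Gamma(\nu\eta).
\]
The constant $\lambda_\eta$ does not depend on $\nu$ \cite[\S 3.4]{Ta}, and $\lambda_1=1$. The function $\Gamma_\eta$ also satisfies \eqref{reflection}.

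We fix a pinning of $G$, with Borel subgroup $B=TN$ and Weyl group $W$. It gives root subgroups $x_\alpha(t)$, Tits lifts $\dot w$, and Haar measures on products of root subgroups. The standard parabolic attached to a set $\Pi$ of simple roots is $P_\Pi$, and $W_\Pi$ is the Weyl group of its Levi. Groups act on varieties on the right, and $I_Q$ denotes normalized induction from $Q$. Weights are written additively, and $e^\lambda$ is the character attached to $\lambda$.

An \emph{algebraic density} on a smooth variety is one of the form $|\varpi|^{1/r}$, where $\varpi$ is a nowhere vanishing section of the $r$-th power of the canonical bundle. It has a rational order along any boundary divisor. By Rosenlicht's lemma, units and algebraic densities on a $B$-orbit are $B$-eigenvectors.

\section{Scattering operators in arbitrary rank}\label{sec:scattering}

\subsection{Spherical varieties and their asymptotic cones}

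\subsubsection{}
Let $X$ be a homogeneous quasi-affine spherical $G$-variety over $F$, with $X(F)\neq\emptyset$, which carries a $G$-invariant algebraic density $dx$. Such a density always exists if $X$ is affine.

Let $X^\circ$ be the open $B$-orbit, and let $P=LU$ be its stabilizer. Let $\Lambda$ be the lattice of weights of rational $B$-eigenfunctions, $A_X$ the torus with character group $\Lambda$, and $A=A_X(F)$. Normalize the eigenfunctions $f_\lambda$ at a point of $X^\circ(F)$. They define a map $\pi:X^\circ\to A_X$, which is equivariant for a homomorphism $P\to A_X$. By the local structure theorem and the existence of $dx$, the modular character $\delta=|e^{2\rho_P}|$ of $P$ comes from a positive character of $A$ \cite[\S\S 2.1, 4.1--4.2]{SV}.

Let $\cC\subset\Lambda_{\mathbb R}$ be the interior of the cone spanned by the weights of regular eigenfunctions. It is nonempty, as $X$ is quasi-affine. For a cocharacter $\theta$ of $A_X$, we write $\theta>0$ if $\theta$ is positive on $\cC$, and $\theta<0$ if $-\theta>0$. To a root $\beta$ of $G$ we attach
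\[
\bar\beta=\check\beta|_\Lambda,\qquad k_\beta=\langle\rho_L,\check\beta\rangle .
\]
If $f_\lambda$ is regular and $\lambda\in\cC$, the zero set of $f_\lambda$ is $X\smallsetminus X^\circ$, so $P$ is the stabilizer of the line through $f_\lambda$. Hence $\bar\beta=0$ for the roots of $L$, and $\bar\beta>0$ for the roots of $U$.

The asymptotic cone is $X_\emptyset=S\backslash G$, where $S$ is the kernel of $P^-\to A_X$. The torus $A_X$ acts on it on the left.

\subsubsection{}
We recall the results of \cite{Kn95} on $B$-orbits over $\bar F$; see also \cite[\S 2.2]{Sa13}. Let $\alpha$ be a simple root, and let $Y$ be an orbit which is open in $V=YP_\alpha$. For $v\in V$, the points $Bg$ of the projective line $B\backslash P_\alpha$ with $vg^{-1}\notin Y$ will be called the \emph{boundary points} of $(Y,\alpha)$. There are three possibilities. There may be no boundary point (type $G$). There may be one (type $U$), and then $V\smallsetminus Y$ is an orbit of the same rank as $Y$. Or there may be two (types $T$ and $N$), and then $V\smallsetminus Y$ consists of two orbits, or one, of smaller rank.

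The group $W$ acts on the set of orbits of maximal rank. The reflection $s_\alpha$ exchanges the two orbits of $V$ in type $U$, and fixes $Y$ otherwise. The stabilizer of $X^\circ$ is $W_X\ltimes W_L$, where $W_X$ preserves the set of positive roots of $L$, and acts faithfully on $\Lambda$ as the little Weyl group. In particular, $W_X$ fixes $\rho_L$.

\subsubsection{}\label{ssstable}
The group $W_X$ is generated by the reflections $w_\gamma$ in the spherical roots $\gamma$, which form a system of simple roots. We normalize each of them to be a root of $G$ or a sum of two strongly orthogonal roots. If $\gamma\notin\Lambda$, then $2\gamma$ is primitive in $\Lambda$, and $\gamma$ is said to be \emph{of type $N$}. If there is no such root, the $W_X$-translates of the $\gamma$ and of their coroots form a root datum on $\Lambda$, whose set of roots we denote by $R_X$ \cite[\S\S 2.2, 3.1]{SV}, \cite{KS}.

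Let $\Pi$ be the support of $\gamma$. The possibilities for $\gamma$, and for the members of $\Pi$ that are not roots of $L$, are known \cite{Ak,Wa,BL}. They form the first three columns of the following table, in Bourbaki's numbering. We take $n\geq3$ in the rows $C_n$, $C_n'$ and $n\geq2$ in the others, with $D_2=A_1\times A_1$ and $D_3=A_3$.

\begin{equation}\label{thetable}
\resizebox{0.9\textwidth}{!}{$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}
\hline
&\gamma&\text{not in }L&i_1,\dots,i_m&k_1,\dots,k_m&s,\ s'\\
\hline\hline
A_1&\alpha_1&\alpha_1&\text{none}&\text{none}&\frac12,\ \frac12\\ \hline
A_n&\alpha_1+\dots+\alpha_n&\alpha_1,\alpha_n&1,\dots,n-1&[1-\frac n2,\frac n2-1]&\frac n2,\ \frac n2\\ \hline
B_n&\alpha_1+\dots+\alpha_n&\alpha_1&1,\dots,n-1&[\frac32-n,-\frac12]&n-\frac12,\ \frac12\\ \hline
B_n'&\alpha_1+\dots+\alpha_n&\alpha_1,\alpha_n&1,\dots,n-1&[1-\frac n2,\frac n2-1]&\frac n2,\ \frac n2\\ \hline
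C_n&\alpha_1+2(\alpha_2+\dots+\alpha_{n-1})+\alpha_n&\alpha_2&2,\dots,n,\dots,2&[\frac32-n,n-\frac52]&n-\frac12,\ n-\frac32\\ \hline
C_n'&\alpha_1+2(\alpha_2+\dots+\alpha_{n-1})+\alpha_n&\alpha_1,\alpha_2&2,\dots,n,\dots,2&[2-n,n-2]&n-1,\ n-1\\ \hline
F_4&\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4&\alpha_4&4,3,2,1,3,2,3&[-\frac92,-\frac32],\ [-\frac32,\frac12]&\frac{11}2,\ \frac52\\ \hline
G_2&2\alpha_1+\alpha_2&\alpha_1&1,2&[-\frac32,-\frac12]&\frac52,\ \frac12\\ \hline
G_2'&\alpha_1+\alpha_2&\alpha_1,\alpha_2&2&0&1,\ 1\\
\hline\hline
D_n&2(\alpha_1+\dots+\alpha_{n-2})+\alpha_{n-1}+\alpha_n&\alpha_1\ (\text{and }\alpha_2\text{ if }n=2)&1,\dots,n-1&[2-n,0]&n-1\\ \hline
B_3''&\alpha_1+2\alpha_2+3\alpha_3&\alpha_3&3,2,1&[-2,0]&3\\ \hline
\end{array}$}
\end{equation}

Here $[a,b]$ stands for the sequence $a,a+1,\dots,b$. The first nine rows, where $\gamma$ is a root of $G$, will be called the first group, and the last two the second group. Roots of type $N$ belong to the first group.

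The fourth column is a choice of word. Put
\[
u_j=s_{i_j}\cdots s_{i_1},\qquad u=u_m,\qquad\beta_j=u_{j-1}^{-1}\alpha_{i_j}.
\]
The following statements are computations in the root system of $\Pi$. For the description of $w_\gamma$ as an element of $W$, see \cite[Theorem 4]{Br} and \cite[\S 3.1]{SV}.
\begin{enumerate}
\item[(a)] We have $\langle u_{j-1}\gamma,\check\alpha_{i_j}\rangle>0$ and $k_{\beta_j}=k_j$. The $\check\beta_j$ are congruent modulo coroots of $L$, so the $\bar\beta_j$ are all equal to a single cocharacter $\theta$.
\item[(b)] In the first group, $\alpha:=u\gamma$ is a simple root, and $w_\gamma=u^{-1}s_\alpha u$. If $m\geq1$, then $\langle\gamma,\theta\rangle=1$, and $\alpha':=\alpha_{i_m}$ satisfies $\langle\alpha,\check\alpha'\rangle=-1$.
\item[(c)] In the second group, define $u'$ by replacing $i_m$ by $n$ in row $D_n$, and by $3$ in row $B_3''$. Then (a) holds for $u'$ as well, $u'\gamma=-u\gamma$, $w_\gamma=u'^{-1}u$, and $\theta=\check\gamma$.
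\item[(d)] These expressions for $w_\gamma$ are reduced. Put $\theta'=-w_\gamma\theta$. The pairs $(\bar\beta,k_\beta)$, for the positive roots $\beta$ made negative by $w_\gamma$, are the $(\theta,k_j)$ and the $(\theta',-k_j)$, together with $(\check\gamma,0)$ in the first group. We have $\theta'=\theta$ in the second group and in the rows $B_n$, $C_n$, $F_4$, $G_2$.
\end{enumerate}
For example, in row $F_4$ the $\check\beta_j$ have coordinates $0001$, $0011$, $0111$, $1111$, $0211$, $1211$, $2211$ in the basis of simple coroots, and $k_j$ is the height of $\check\beta_j$ minus $\frac{11}2$.

In row $A_1$, where $m=0$, we let $\theta$ and $\theta'$ be the orders of $\pi$ along the colors through the two boundary points of $(X^\circ,\alpha_1)$.

\subsection{Scattering operators}

\subsubsection{}
Let $\chi$ be a complex character of $A$, and define $\Re\chi\in\Lambda_{\mathbb R}$ by $|\chi|=|e^{\Re\chi}|$. The characters form a disjoint union of complex tori, and ``rational'' refers to this structure. We abbreviate $\Gamma_\eta((\chi\circ\theta)|\cdot|^k)$ to $\Gamma_\eta(\theta,k)$, and omit $\eta$ if it is trivial.

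We write $\sim$ for equality up to a factor $\chi(a)$, with $a\in A$ independent of $\chi$. Note that no constant factor is allowed. By \eqref{reflection},
\begin{equation}\label{telescope}
\Gamma_\eta(-\theta,-k)\sim\Gamma_\eta(\theta,k+1)^{-1},\qquad
\prod_{k\in[a,b]}\Gamma(\theta,k)\Gamma(-\theta,-k)\sim\frac{\Gamma(\theta,a)}{\Gamma(\theta,b+1)}.
\end{equation}

For $w\in W$, let $\fR_w:I_B(\nu)\to I_B({}^w\nu)$ be the standard intertwining operator,
\[
\fR_w\phi(g)=\int_{N\cap\dot wN^-\dot w^{-1}}\phi(\dot w^{-1}ng)\,dn .
\]
These operators multiply when lengths add. For a simple root $\alpha$, the square of $\fR_\alpha:=\fR_{s_\alpha}$ is the scalar $\Gamma(\nu\circ\check\alpha)\Gamma(\nu^{-1}\circ\check\alpha)$. This is the fact that the symplectic Fourier transform on $F^2$ is an involution.

Put $\tilde\chi=\chi\,|e^{\rho_L}|$, a character of $T(F)$, so that $I_P(\chi^{-1})\subset I_B(\tilde\chi^{-1})$. If $w$ makes no positive root of $L$ negative, then $\fR_w$ is defined and invertible on $I_B(\tilde\chi^{-1})$ for generic $\chi$. For $w\in W_X$ it maps $I_P(\chi^{-1})$ to $I_P({}^w\chi^{-1})$, and for $w_1,w_2\in W_X$ we have, on $I_P(\chi^{-1})$,
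\begin{equation}\label{composition}
\fR_{w_1}\fR_{w_2}=\prod_{\beta>0,\ w_2\beta<0,\ w_1w_2\beta>0}\Gamma(\bar\beta,k_\beta)\Gamma(-\bar\beta,-k_\beta)\cdot\fR_{w_1w_2}.
\end{equation}

\subsubsection{}
The horospherical transform $\fN_\chi:C_c^\infty(X(F))\to I_P(\chi^{-1})$ is
\[
\fN_\chi\Phi(g)=\int_{X^\circ(F)}\Phi(xg)\,\chi\delta^{-1/2}(\pi(x))\,dx .
\]
It converges absolutely for $\Re\chi\in\Omega:=\rho_P+\cC$, where the integrand is bounded. It continues rationally in $\chi$, by resolution of singularities \cite{Ig}. Let $\fM_\chi:I_{P^-}(\chi^{-1})\to I_P(\chi^{-1})$ be the integral over $U$, and put
\[
\fE_\chi=\fM_\chi^{-1}\fN_\chi .
\]
As in \cite[\S 2.2]{Sa24} and \cite[\S 10.17]{DHS}, the \emph{scattering operator} for $w\in W_X$ is the rational family of morphisms
\[
\mathscr S_{w,\chi}:I_{P^-}(\chi^{-1})\to I_{P^-}({}^w\chi^{-1})\quad\text{such that}\quad\mathscr S_{w,\chi}\,\fE_\chi=\fE_{{}^w\chi}.
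\]
(Our $\fN_\chi$ is the $\fN_{\chi^{-1}}$ of \cite{Sa24}; the indexing of $\mathscr S_{w,\chi}$ is the same.) There is at most one such family. Indeed, only $W_L$ fixes a point of $\cC$, so the exponents of $I_{P^-}(\chi^{-1})$ are generically distinct, and this representation is irreducible for generic unitary $\chi$. Existence will be part of our results when there are no roots of type $N$. Otherwise several characters must be considered together; see \S\ref{ssstypeN}.

The Radon transform $\fR_w^-:I_{P^-}(\chi^{-1})\to I_{P^-}({}^w\chi^{-1})$ is
\[
\fR_w^-\phi(g)=\int_{U^-\cap\dot wU\dot w^{-1}}\phi(\dot w^{-1}ng)\,dn .
\]

\begin{lemma}\label{lemmareduction}
We have $\fM_{{}^w\chi}\fR_w^-=\fR_w\fM_\chi$. Hence, if $\fR_w\fN_\chi=b(\chi)\fN_{{}^w\chi}$, then $\mathscr S_{w,\chi}=b(\chi)^{-1}\fR_w^-$.
\end{lemma}

\begin{proof}
Write $\fM_{Q_2|Q_1}$ for the standard operator between inductions from two parabolics with Levi $L$, and put $Q=\dot w^{-1}P\dot w$. After removing the left translation by $\dot w$, the two sides become $\fM_{Q|Q^-}\fM_{Q^-|P^-}$ and $\fM_{Q|P}\fM_{P|P^-}$. The operator between opposite parabolics factors through any third one, so both are equal to $\fM_{Q|P}\fM_{P|Q^-}\fM_{Q^-|P^-}$.
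\end{proof}

\subsection{Smaller orbits and the basic cases}

\subsubsection{}
Call a word $u=s_{i_m}\cdots s_{i_1}$ \emph{descending} if $Y_j:=u_j\cdot X^\circ$ has codimension $j$ for every $j$. Such a word is reduced, and no $\beta_j$ is a root of $L$. Each step is of type $U$. Therefore $Y_j$ is defined over $F$, and we have an isomorphism
\begin{equation}\label{typeU}
\varphi:Y_j\times\mathbb A^1\xrightarrow{\ \sim\ }Y_{j-1},\qquad(y,t)\mapsto y\,\dot s_{i_j}^{-1}x_{\alpha_{i_j}}(t).
\end{equation}
Starting from $\pi$ and $\delta^{-1/2}(\pi(x))\,dx$ on $Y_0=X^\circ$, define maps $\pi_{u_j}:Y_j\to A_X$ and algebraic densities $\omega_{u_j}$ on $Y_j$ by
\[
\varphi^*\pi_{u_{j-1}}=\pi_{u_j},\qquad\varphi^*\omega_{u_{j-1}}=\omega_{u_j}\otimes dt .
\]
The function $e^\lambda\circ\pi_u$ is an eigenfunction of weight $u\lambda$, and every unit on $Y=Y_m$ is a scalar multiple of such a function. Put
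\[
\fN_\chi^u\Phi(g)=\int_{Y(F)}\Phi(yg)\,\chi(\pi_u(y))\,\omega_u(y).
\]

\begin{lemma}\label{lemmaU}
For a descending word $u$, the integral $\fN^u_\chi$ converges absolutely for $\Re\chi\in\Omega$, continues rationally, and takes values in $I_B({}^u\tilde\chi^{-1})$. Moreover,
\[
\fR_{u^{-1}}\fN_\chi^u=\fN_\chi,\qquad
\fR_u\fN_\chi=\prod_{j=1}^m\Gamma(\bar\beta_j,k_{\beta_j})\Gamma(-\bar\beta_j,-k_{\beta_j})\cdot\fN_\chi^u .
\]
\end{lemma}

\begin{proof}
We use induction on $j$, with $\alpha=\alpha_{i_j}$. By \eqref{typeU}, the double integral $\fR_\alpha\fN_\chi^{u_j}\Phi$ is the integral $\fN_\chi^{u_{j-1}}\Phi$. Taking absolute values, we see that $\fN_{|\chi|}^{u_j}|\Phi|$ is finite almost everywhere on each coset $P_\alpha(F)g$. It is right invariant under an open subgroup, so it is finite everywhere. Thus $\fR_\alpha\fN_\chi^{u_j}=\fN_\chi^{u_{j-1}}$, and this identity determines the character by which $\fN^{u_j}_\chi\Phi$ transforms under $B(F)$. Applying $\fR_\alpha$ once more gives the rational continuation and the second formula.
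\end{proof}

\subsubsection{}
Let $u$ be descending, and suppose that $Y=u\cdot X^\circ$ is open in $V=YP_\alpha$. Put $\beta=u^{-1}\alpha$, and let $\SL_2$ act through the homomorphism attached to $\alpha$. Fix $v\in V$. For $g\in\SL_2$, consider $\pi_u(vg^{-1})$, and the value at $v$ of the $g$-translate of $\omega_u$. Both depend only on the bottom row $z$ of $g$. Since $\fN^u_\chi$ takes values in $I_B({}^u\tilde\chi^{-1})$, they are homogeneous in $z$, of degrees $\bar\beta$ and $k_\beta-1$ respectively.

Denote their orders at the $i$-th boundary point by $\theta_i$ (a cocharacter of $A_X$) and $\kappa_i-1$. The orbit map $P_\alpha\to V$ is smooth, so these are also the orders of $\pi_u$ and $\omega_u$ along the corresponding divisor of $V$. By homogeneity,
\begin{equation}\label{orders}
\sum_i\theta_i=\bar\beta,\qquad\sum_i(\kappa_i-1)=k_\beta-1 .
\end{equation}

Suppose that there are two boundary points, and let $Q_v(z)$ be a binary quadratic form vanishing at them. The formula
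\begin{equation}\label{discriminant}
\mathfrak d(vg^{-1})=\disc(Q_v)/Q_v(z)^2
\end{equation}
defines a unit $\mathfrak d$ on $Y$, of weight $-2\alpha$, with a double pole at each boundary point.

Now assume that $\beta=\gamma$ is a spherical root. Then $\mathfrak d=d_\gamma\cdot e^{-2\gamma}\circ\pi_u$ for some $d_\gamma\in F^\times$. Since $k_\gamma=0$, we get
\begin{equation}\label{ordersT}
\langle\gamma,\theta_i\rangle=1,\qquad\theta_1+\theta_2=\check\gamma,\qquad\kappa_1+\kappa_2=1 .
\end{equation}
For a square class $d$ that meets $e^{2\gamma}(A)$, let $\fN_\chi^{u,d}$ be the part of the integral $\fN^u_\chi$ where $e^{2\gamma}(\pi_u(y))\in d$, and define $\fN^d_\chi$ in the same way. If $\gamma$ is not of type $N$, only $d=1$ occurs, and the condition is empty. In general the cutoff is a linear combination of the characters $\eta_t\circ e^{2\gamma}$, which are trivial on the image of $T(F)$. Hence Lemma \ref{lemmaU} remains true with the superscript $d$.

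\begin{lemma}\label{lemmaT}
In this situation, with $w=w_\gamma$, there is an $a\in A$ such that for all $d$
\[
\fR_\alpha\fN_\chi^{u,d}=\chi(a)\,\frac{\Gamma(\theta_1,\kappa_1)\,\Gamma_\eta(\theta_2,\kappa_2)}{\Gamma(\check\gamma,1)}\,\fN_{{}^w\chi}^{u,d},\qquad\eta=\eta_{dd_\gamma}.
\]
The character $\eta$ is trivial unless $\theta_1=\theta_2$ and $\kappa_1=\kappa_2=\frac12$.
\end{lemma}

\begin{proof}
If $(\theta_1,\kappa_1)\neq(\theta_2,\kappa_2)$, the two boundary points lie on distinct divisors, each defined over $F$. Then $\mathfrak d$ is the square of a unit defined over $F$. This proves the last assertion.

For $g\in\SL_2(F)$ we may write $\fN_\chi^{u,d}\Phi(g)=\int_{V(F)}\Phi(v)\phi_v(z)\,dv$, where $dv$ is a smooth positive measure. The square class of \eqref{discriminant} does not depend on $z$, so the cutoff is a condition on $v$ alone. Suppose that $v$ satisfies it. Put $E=F[\sqrt{dd_\gamma}]$, and choose a linear isomorphism $\ell:F^2\to E$ with $\Nm\ell$ proportional to $Q_v$. Then $\phi_v$ is a scalar multiple of
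\[
\phi(z)=\nu(\ell(z))\,|\Nm\ell(z)|^{-1}.
\]
Here $\nu$ is the character of $E^\times$ with components $\nu_i=(\chi\circ\theta_i)|\cdot|^{\kappa_i}$ if $E$ is split, and $\nu=\nu_1\circ\Nm$ otherwise.

The value $\fR_\alpha\phi(z)$ is the integral of $\phi$ over the line $z\wedge z'=1$, for a fixed orientation. Define $\epsilon\in E$, of trace zero, by $\overline{\ell(z)}\ell(z')-\ell(z)\overline{\ell(z')}=\epsilon\cdot(z\wedge z')$. The line is parametrized by $\ell(z')=\epsilon x/\overline{\ell(z)}$ with $\tr x=1$. Replacing $z'$ by $z'+tz$ adds $t/\sqrt{\mathfrak d}$ to $x$, where $\sqrt{\mathfrak d}:=\epsilon/\Nm\ell(z)$ is a square root of \eqref{discriminant}. We obtain
\begin{equation}\label{beta}
\frac{\fR_\alpha\phi(z)}{\phi(z)}=\frac{\nu(\sqrt{\mathfrak d})}{|\mathfrak d|^{1/2}}\int_{\tr x=1}\frac{\nu(x)}{|\Nm x|}\,dx=\frac{\nu(\sqrt{\mathfrak d})}{|\mathfrak d|^{1/2}}\cdot\frac{\Gamma_E(\nu)}{\Gamma(\nu|_{F^\times})}.
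\end{equation}
The measure $dx$ is the quotient of the self-dual measures on $E$ and $F$, and the last equality follows by fibering the integral $\Gamma_E(\nu)$ over the trace. This computation is valid when $\Re\nu_i>0$ and $\Re(\nu_1\nu_2)<1$. By continuation in $\nu$, it gives an identity of generalized functions of $z$. That identity specializes to generic $\chi$, because $\theta_1$, $\theta_2$ and $\check\gamma$ are nonzero.

The quotient of gamma factors in \eqref{beta} is the one in the statement. If $(\theta_1,\kappa_1)=(\theta_2,\kappa_2)$, the factor in front of it is $\chi(\theta_1(-\mathfrak d))$. Otherwise $\sqrt{\mathfrak d}=(r,-r)$ for a unit $r$ on $Y$, and this factor is $\chi(\theta_2(-1)\check\gamma(r))$. In both cases its product with $\chi\circ\pi_u$ is $\chi(a)\cdot{}^w\chi\circ\pi_u$, for a fixed $a\in A$. This proves the identity on $\SL_2(F)$ when $\Phi|_{V(F)}$ has compact support.

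We now remove the support condition. Write $N_\chi(\Phi)$ for the restriction of $\fN_\chi^{u,d}\Phi$ to the standard maximal compact subgroup of $\SL_2(F)$. Choose a compact open subgroup of $P_\alpha(F)$ that fixes $\Phi$, and let $\Phi_1,\Phi_2,\dots$ be the restrictions of $\Phi$ to its orbits on $V(F)$. The $N_\chi(\Phi_i)$ lie in a fixed finite-dimensional space. They are rational in $\chi$, with a common denominator coming from the two boundary points, and they satisfy the functional equation.

Consequently, on each component of the character group there is a nonzero polynomial $q$ such that the $p_i(\chi)=q(\chi)N_\chi(\Phi_i)$ are polynomial, and such that
\[
\sum_i\ \sup_{\Re\chi=x}\|p_i(\chi)\|
\]
is finite for $x\in\Omega$ (by absolute convergence) and for $x\in w\Omega$ (by the functional equation). Each supremum is log-convex in $x$, by the three lines theorem. By H\"older's inequality, the sum converges locally uniformly on the convex hull of $\Omega\cup w\Omega$. Hence $\sum_i p_i$ is holomorphic over this convex hull, and it equals $q\,N_\chi(\Phi)$ there by analytic continuation. For generic $\chi$ with $\Re\chi\in\Omega$, we may therefore add up the functional equations of the $\Phi_i$. Replacing $\Phi$ by its translates completes the proof.
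\end{proof}

\subsection{Simple reflections}

We fix a spherical root $\gamma$, and use the notation of \S\ref{ssstable}.

\begin{lemma}\label{lemmapath}
The word $u$ is descending, and so is $u'$ in the second group. In the first group, $(Y_m,\alpha)$ has two boundary points. If moreover $m\geq1$ and we are not in row $G_2$, then $Y_{m-1}$ is open in $Y_{m-1}P_{\{\alpha,\alpha'\}}$.
\end{lemma}

\begin{proof}
Leave row $G_2'$ aside for the moment. Then $\gamma$ is dominant with respect to $\Pi$. Any other spherical root supported in $\Pi$ is orthogonal to $\gamma$, since their scalar product is nonnegative by dominance, and nonpositive because both are simple.

We claim that an element $v\in W_\Pi$ which fixes $X^\circ$ sends $\gamma$ to $\pm\gamma$. Write $v=v_Xv_L$, and let $\xi$ be a rational coweight which is $0$ on $\Pi$ and $1$ on the other simple roots. As $v$ fixes $\xi$, the element $v_X$ fixes $\xi|_\Lambda$, which is dominant for $W_X$. So $v_X$ is a product of reflections in spherical roots supported in $\Pi$, and the claim follows.

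Let $\Neg(\lambda)$ be the number of positive coroots of the root system of $\Pi$ which are negative on $\lambda$. Let $v\in W_\Pi$. The orbit $v\cdot X^\circ$ lies in $X^\circ P_\Pi$, so it can be raised to $X^\circ$ by roots in $\Pi$. All the steps are of type $U$, because the rank is already maximal. Hence $v\cdot X^\circ=v'\cdot X^\circ$, where $v'\in W_\Pi$ has length at most the codimension of this orbit. Since $v'\gamma=\pm v\gamma$, we get
\begin{equation}\label{codim}
\codim(v\cdot X^\circ)\geq\min\{\Neg(v\gamma),\Neg(-v\gamma)\}.
\end{equation}
By (a), $\Neg(u_j\gamma)=j$. The sum $\Neg(v\gamma)+\Neg(-v\gamma)$ does not depend on $v$; by (b) and (c) it is $2m+1$ in the first group and $2m$ in the second. Thus \eqref{codim} shows that $u$ and $u'$ are descending.

In row $G_2'$ we need $s_2\cdot X^\circ\neq X^\circ$. Otherwise $\alpha_2$ would be a root of $L$ or a spherical root, and both are excluded by $\langle\gamma,\check\alpha_2\rangle=1$.

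In the first group, $s_\alpha u=uw_\gamma$, so $s_\alpha$ fixes $Y_m$. The number of boundary points is therefore not one. It is not zero, by \eqref{orders}.

The last assertion is clear in row $G_2'$. In the other rows, $u_{m-1}\gamma=\alpha+\alpha'$ pairs nonnegatively with $\check\alpha$. Then \eqref{codim}, applied to $s_\alpha u_{m-1}$, shows that $\alpha$ does not raise $Y_{m-1}$. Neither does $\alpha'$, so the closure of $Y_{m-1}$ is stable under $P_{\{\alpha,\alpha'\}}$.
\end{proof}

\begin{lemma}\label{lemmatwist}
In the first group, with $m\geq1$, the boundary points of $(Y_m,\alpha)$ can be numbered so that
\[
(\theta_1,\kappa_1)=(\theta,k_m+1),\qquad(\theta_2,\kappa_2)=(\theta',-k_m).
\]
\end{lemma}

\begin{proof}
By \eqref{ordersT}, it is enough to prove the first equality. We work over $\bar F$, and put $Y=Y_m$, $Y'=Y_{m-1}$ and $V=YP_\alpha$. Recall that a line bundle on a smooth variety can be linearized for any action of a simply connected semisimple group.

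Suppose first that we are not in row $G_2$. Then $Y'$ is open in $V'=Y'P_{\{\alpha,\alpha'\}}$. The closure $\overline Y$ of $Y$ in $V'$ is a $P_\alpha$-stable divisor, in which $V$ is open. Let $D$ be the sum of the other $B$-stable prime divisors of $V'$. They do not meet the open set $Y'P_{\alpha'}=Y'\cup Y$, so they are $P_{\alpha'}$-stable.

We claim that \emph{some orbit $Z\subset V\smallsetminus Y$ is not contained in $D$.} Let $h$ be the canonical section of $\mathcal O(D)$, linearized for the $\SL_2$ of $\alpha$. For $v\in V'$, the function $g\mapsto h(vg^{-1})$ is a binary form $h_v(z)$. Its degree is the number of boundary points of $(Y',\alpha)$, and it is nonzero for $v\in V$. If the degree is at most one, then $h_v$ cannot vanish at both boundary points of $(Y,\alpha)$. If the degree is two, then $\disc(h_v)/h(v)^2$ is an eigenfunction of weight $-2\alpha$ on $Y'$, as in \eqref{discriminant}. By \eqref{orders} for $(Y',\alpha')$, its order along $\overline Y$ is $\langle-2\alpha,\check\alpha'\rangle=2$. So $h_v$ is a square for $v\in V$, and again it has only one zero. This proves the claim.

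Let $(\theta_1,\kappa_1)$ belong to $Z$. Let $f$ be the canonical section of $\mathcal O(\overline Y)$, linearized for the $\SL_2$ of $\alpha'$. It is a highest weight vector of weight one. Let $f'$ be its image under the lowering operator, and let $r$ be the order of $f'|_V$ along $Z$. Extend \eqref{typeU}, by the same formula, to a map $\varphi:V\times\mathbb A^1\to V'$. The pullback $\varphi^*f$ is $f'$, up to a unit. The Jacobian of $\varphi$ is, up to a unit, the derivative of the local equation $f$ of $V$ along the root vector of $-\alpha'$, and this is again $f'$.

The generic point of $Z\times\mathbb A^1$ is mapped into $V'\smallsetminus D$. On this open set, by \eqref{orders}, the divisors of $\pi_{u_{m-1}}$ and $\omega_{u_{m-1}}$ are $\theta\cdot\overline Y$ and $(k_m-1)\overline Y$. Therefore
\[
\theta_1=r\theta,\qquad\kappa_1-1=r(k_m-1)+r .
\]
Since $\langle\gamma,\theta_1\rangle=1=\langle\gamma,\theta\rangle$, we have $r=1$, as required.

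It remains to treat row $G_2$, where $\alpha=\alpha_1$ and $Y=Y_2$. The only $B$-stable prime divisor of $X^\circ P_\Pi$ is $\overline{Y_1}$, and $f_\lambda$ has order $\langle\lambda,\theta\rangle$ along it. So $\theta_1$ and $\theta_2$ vanish on the kernel of $\theta$, and by \eqref{ordersT} both are equal to $\theta$. Every unit on $Y$ thus has the same order at the two boundary points. It suffices to show that the canonical bundle of $V$ is torsion, for then $\kappa_1=\kappa_2=\frac12=k_2+1$.

The bundle $\mathcal L=\mathcal O(\overline{Y_1})$ on $X^\circ P_\Pi$ is torsion, as $f_{2\gamma}$ shows. Its canonical section $x_1$ has highest weight $\gamma$ for $G_2$, and generates the seven-dimensional representation. Let $x_2$ and $x_3$ be the vectors of weights $\alpha_1+\alpha_2$ and $\alpha_1$. The subscheme $x_1=x_2=0$ is the intersection of the $P_\alpha$-translates of $\overline{Y_1}$, so it is $P_\alpha$-stable and contains $V$. For $y\in Y$ we have $x_3(y)\neq0$, because $y\dot s_2^{-1}\dot s_1^{-1}\in X^\circ$. Up to nonzero scalars, the root vector of $-\alpha_2$ sends $(x_1,x_2)$ to $(0,x_3)$, and that of $-\alpha_1-\alpha_2$ sends $x_1$ to $x_3$. Hence $dx_1$ and $dx_2$ are independent along $Y$, and by homogeneity along $V$. As $V$ has codimension two, adjunction gives $K_V=(K_X\otimes\mathcal L^2)|_V$, which is torsion.
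\end{proof}

With $s$ and $s'$ as in the last column of Table \eqref{thetable}, put
\[
b_{\gamma,\eta}(\chi)=\Gamma(-\check\gamma,0)\,\Gamma(\theta,1-s)\,\Gamma_\eta(\theta',1-s').
\]
In the second group the last factor is to be omitted, and we put $d_\gamma=1$.

\begin{theorem}\label{thmsimple}
Let $\gamma$ be any spherical root of $X$, and $w=w_\gamma$. There is an $a\in A$ such that, for every square class $d$ meeting $e^{2\gamma}(A)$,
\[
\fR_w\fN_\chi^d=\chi(a)\,b_{\gamma,\eta}(\chi)\,\fN^d_{{}^w\chi},\qquad\eta=\eta_{dd_\gamma}.
\]
The character $\eta$ is trivial outside the rows $A_1$, $B_n$ and $G_2$. If $\gamma$ is not of type $N$, then $d=1$ and $\fN_\chi^d=\fN_\chi$.
\end{theorem}

\begin{proof}
Put $p(\chi)=\prod_j\Gamma(\theta,k_j)\Gamma(-\theta,-k_j)$. Row $A_1$ is Lemma \ref{lemmaT}. In the other rows of the first group, write $\fR_w=\fR_{u^{-1}}\fR_\alpha\fR_u$. Lemmas \ref{lemmaU}, \ref{lemmaT} and \ref{lemmatwist} give the functional equation with the factor
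\[
p(\chi)\,\Gamma(\theta,k_m+1)\,\Gamma_\eta(\theta',-k_m)\,\Gamma(\check\gamma,1)^{-1},
\]
and they show that $\eta=1$ unless $k_m=-\frac12$. If the $k_j$ form a single segment, then \eqref{telescope} turns this factor into $b_{\gamma,\eta}$, up to $\sim$, with $s=1-k_1$ and $s'=1+k_m$. In row $F_4$,
\[
p(\chi)\sim\frac{\Gamma(\theta,-\frac92)\,\Gamma(\theta,-\frac32)}{\Gamma(\theta,-\frac12)\,\Gamma(\theta,\frac32)},
\]
and the denominator cancels against $\Gamma(\theta,k_m+1)\Gamma(\theta',-k_m)$.

In the second group, $u=u'w$, so $u$ and $u'$ lead to the same orbit. Comparing eigencharacters, we see that $\pi_{u'}$ is a translate of ${}^w\pi_u$ by an element of $A$, and that $\omega_u=C\omega_{u'}$ for a constant $C>0$. Thus $\fN^u_\chi\sim C\fN^{u'}_{{}^w\chi}$, and Lemma \ref{lemmaU} gives $\fR_w\fN_\chi\sim Cp(\chi)\fN_{{}^w\chi}$. We apply this twice. By \eqref{composition} and (d), $\fR_w^2=p(\chi)p({}^w\chi)$, so $C^2\sim1$, that is, $C=1$. Finally $k_m=0$, and $p(\chi)\sim\Gamma(\check\gamma,k_1)\Gamma(-\check\gamma,0)$ by \eqref{telescope}.
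\end{proof}

\subsubsection{Roots of type $N$}\label{ssstypeN}
Let $\gamma$ be of type $N$, let $t$ and $d$ run over the set $\mathcal Q$ of square classes, and put $\varepsilon_t=\eta_t\circ e^{2\gamma}$. The maps $\fE_{\chi\varepsilon_t}$ all take values in the same representation. Theorem \ref{thmsimple}, Lemma \ref{lemmareduction} and Fourier inversion on $\mathcal Q$ give
\[
\fE_{{}^w\chi}=\frac{\chi(a)^{-1}}{|\mathcal Q|}\sum_{t}\Big(\sum_d\frac{\eta_t(d)}{b_{\gamma,\eta_{dd_\gamma}}(\chi)}\Big)\,\fR_w^-\,\fE_{\chi\varepsilon_t}.
\]
This is the scattering matrix of $w=w_\gamma$. By composing along a word in the simple reflections, one obtains the scattering matrix of every element of $W_X$, for every $X$.

\subsection{Formula for the scattering operators}

\subsubsection{}
From now on we assume that $X$ has no roots of type $N$. For a spherical root $\gamma$, let $\Theta_\gamma$ be the multiset $\{(\theta,s,1),(\theta',s',\eta_{d_\gamma})\}$ in the first group, and $\{(\check\gamma,s,1)\}$ in the second. All its cocharacters are positive, and are made negative by $w_\gamma$. (In row $A_1$, this holds because regular functions have nonnegative orders along colors, and $w_\gamma\theta=-\theta'$ by \eqref{ordersT}.) We let $W_X$ act on triples through their first entry.

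For a cocharacter $\theta$ and a half-integer $s\geq1$, the \emph{string} $(\theta,s)$ is the set of pairs $(\theta,k)$ with $k\in[1-s,s-1]$. A principal $\SL_2$ of $\check L$ commutes with the torus dual to $A_X$, and together they act on the root space of $\check\beta$ with weight $(\bar\beta,2k_\beta)$. Hence the multiset of the pairs $(\bar\beta,k_\beta)$, for the roots $\beta$ outside $L$, is a union of strings in a unique way. The multiset $\Xi$ of these strings is stable under $W_X$ and under $\theta\mapsto-\theta$. The positive roots made negative by $w\in W_X$ account exactly for the strings with $\theta>0>w\theta$. From (d) and Table \eqref{thetable} we read off:
\begin{equation}\label{strings}
\parbox{0.8\textwidth}{The strings with $\theta>0>w_\gamma\theta$ are $(\check\gamma,1)$ and the members of $\Theta_\gamma$ with $s\geq1$.}
\end{equation}
In particular, $\Xi$ contains $(\check\gamma,1)$ for every $\gamma\in R_X$.

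We define a multiset $\Theta$ of triples $(\theta,s,\eta)$ as follows.
\begin{itemize}
\item Its members with $s\geq1$ have $\eta=1$. They are the strings that remain in $\Xi$ after one copy of $(\check\gamma,1)$ is removed for each $\gamma\in R_X$.
\item Its members with $s=\frac12$ are the $W_X$-translates of the members of the $\Theta_\gamma$ with $s=\frac12$. The multiplicity of such a triple is the multiplicity in $\Theta_\gamma$ of any of its translates that lies in some $\Theta_\gamma$.
\end{itemize}
The $L$-value of $X$, without its factors of weight zero, is then to be thought of as $\prod_\Theta L((\chi\circ\theta)\eta,s)$. The main result of this section is:

\begin{theorem}\label{thmscattering}
The multiset $\Theta$ is well defined. It is stable under $W_X$ and under $\theta\mapsto-\theta$, and each of its cocharacters is either positive or negative. For every $w\in W_X$ the scattering operator exists, and there is a unique $a_w\in A$ such that
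\[
\mathscr S_{w,\chi}=\mu_w(\chi)\cdot\chi(a_w)\,\fR_w^-,
\]
where
\begin{equation}\label{mu}
\mu_w(\chi)^{-1}=\prod_{\substack{\gamma\in R_X\\ \gamma>0>w\gamma}}\Gamma(-\check\gamma,0)\prod_{\substack{(\theta,s,\eta)\in\Theta\\ \theta>0>w\theta}}\Gamma_\eta(\theta,1-s).
\end{equation}
\end{theorem}

\begin{proof}
We first normalize the intertwining operators. Put
\[
\fF_w=\prod_{\substack{\gamma\in R_X\\ \gamma>0>w\gamma}}\frac{\Gamma(\check\gamma,0)}{\Gamma(-\check\gamma,0)}\prod_{\substack{(\theta,s)\in\Xi\\ \theta>0>w\theta}}\Gamma(\theta,1-s)^{-1}\cdot\fR_w .
\]
The first product is a cocycle on $W_X$, because its factors are inverted by $\gamma\mapsto-\gamma$. By \eqref{telescope}, a string $(\theta,s)$ that occurs in \eqref{composition} contributes $\Gamma(\theta,1-s)\Gamma(-\theta,1-s)$, up to $\sim$. This contribution is cancelled by one factor of $\fF_{w_2}$ and one of $\fF_{w_1}$. Therefore $\fF_{w_1}\fF_{w_2}\sim\fF_{w_1w_2}$ for all $w_1,w_2\in W_X$.

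By Theorem \ref{thmsimple} and \eqref{strings}, we have $\fF_{w_\gamma}\fN_\chi\sim e_{w_\gamma}(\chi)\fN_{{}^{w_\gamma}\chi}$, where $e_{w_\gamma}$ is the product of the $\Gamma_\eta(\theta,\frac12)$ over the members of $\Theta_\gamma$ with $s=\frac12$. It follows that, for all $w$,
\[
\fF_w\fN_\chi\sim e_w(\chi)\fN_{{}^w\chi},\qquad e_{w_1w_2}(\chi)\sim e_{w_1}({}^{w_2}\chi)\,e_{w_2}(\chi),
\]
where $e_w$ is a product of factors $\Gamma_\eta(\theta,\frac12)$. The cocharacters $\theta$ that occur are primitive, since each of them pairs to $1$ with some $\gamma\in R_X\subset\Lambda$.

For primitive $\theta$, let $o_w(\theta,\eta)$ be the order of the pole of $e_w$ along the divisor $\chi\circ\theta=\eta|\cdot|^{-1/2}$. Distinct pairs give divisors without common components. So $o_w(\theta,\eta)$ is the number of factors $\Gamma_\eta(\theta,\frac12)$ minus the number of factors $\Gamma_\eta(-\theta,\frac12)$. The product of these two factors is $\sim1$, whence
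\begin{equation}\label{ew}
e_w\sim\prod_{o_w(\theta,\eta)>0}\Gamma_\eta(\theta,\half)^{o_w(\theta,\eta)} .
\end{equation}
Fix $\eta$ and drop it from the notation. We have $o_{w_1w_2}(\theta)=o_{w_1}(w_2\theta)+o_{w_2}(\theta)$. If $c(\theta)$ denotes the average of $o_w(\theta)$ over $W_X$, then $c$ is an odd function, and
\[
o_w(\theta)=c(\theta)-c(w\theta).
\]

Let $O$ be a $W_X$-orbit of primitive cocharacters, and choose $\lambda\in\cC$ which vanishes on no element of $O$. Note that $\lambda$ is strictly dominant for $W_X$. Suppose that $\theta\in O$, and that $\langle\gamma,\theta\rangle>0$ for a spherical root $\gamma$. Then $\langle\lambda,\theta\rangle>\langle\lambda,w_\gamma\theta\rangle$, and $c(\theta)-c(w_\gamma\theta)$ is the multiplicity of $(\theta,\frac12,\eta)$ in $\Theta_\gamma$. This multiplicity is zero unless $\langle\lambda,\theta\rangle>0>\langle\lambda,w_\gamma\theta\rangle$.

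Every element of $O$ is joined to the dominant element by a chain of simple reflections along which $\lambda$ increases, and to the antidominant element by a chain along which $\lambda$ decreases. So $c$ is constant on the part of $O$ where $\lambda>0$, and on the part where $\lambda<0$. Let $n(O)$ be the first constant minus the second, or zero if one of the parts is empty. Then $n(O)$ is the multiplicity in $\Theta_\gamma$ at any step where the sign of $\lambda$ changes. This shows that $\Theta$ is well defined, and that $n(O)$ is the multiplicity in $\Theta$ of the elements of $O$.

Since $c$ is odd, $n(-O)=n(O)$. If $n(O)>0$, the sign of $\langle\lambda,\theta\rangle$ is determined by $c(\theta)$, so it does not depend on $\lambda$; thus every $\theta\in O$ is positive or negative. Finally, $o_w(\theta)$ is equal to $n(O)$ if $\theta>0>w\theta$, and is nonpositive otherwise. Inserting this in \eqref{ew} and undoing the normalization, we find $\fR_w\fN_\chi\sim\mu_w(\chi)^{-1}\fN_{{}^w\chi}$. The theorem follows from Lemma \ref{lemmareduction}; the element $a_w$ is unique because characters separate the points of $A$.
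\end{proof}

\begin{remark}
The operator $\fR_w^-$ is the Radon transform attached to the $G$-orbit of $(S\dot w^{-1},S)$ in $X_\emptyset\times X_\emptyset$. Multiplying it by $\chi(a_w)$ amounts to translating this orbit by an element of $A$, with the unitary normalization. So the theorem singles out one $G$-orbit over the Bruhat cell of each $w\in W_X$. For the varieties of \cite{Sa24}, formula \eqref{mu} agrees with the one found there, up to replacing $\psi$ by $\psi^{-1}$ in some factors, which only affects $a_w$.
\end{remark}

\begin{example}
Let $X=\Sp_{2n}\backslash\SL_{2n+1}$, which is not wavefront. Here $L=T$, and the spherical roots are the $\alpha_i+\alpha_{i+1}$. Thus $R_X$ consists of the $e_i-e_j$ with $i\equiv j\pmod 2$, and $\Theta$ consists of the triples $(e_i-e_j,1,1)$ with $i\not\equiv j\pmod 2$.
\end{example}

\begin{example}
Let $X$ be the quotient of $E_7$ by a split Levi subgroup of type $E_6$. Two spherical roots are in row $D_5$, and the third is in row $A_1$, with $\theta=\theta'$. The coroots form a system of type $C_3$. In its standard coordinates, $\Theta$ consists of the $(\pm e_i\pm e_j,4,1)$ with $i<j$, and of two copies of each $(\pm e_i,\frac12,1)$.
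\end{example}

\section{Degeneration of transfer operators}\label{sec:degeneration}

In this section $X$ is affine, and has no roots of type $N$. We denote by $G^*$ the split group with maximal torus $A_X$ and roots $R_X$, by $N^*$ and $N^{*-}$ its standard maximal unipotent subgroups, and by $\delta_*$ the modular character of $A_XN^*$.

\subsection{The longest element}

\begin{lemma}\label{lemmalongest}
The longest element $w_0$ of $W_X$ satisfies $w_0\cC=-\cC$. In particular, it conjugates $P$ to $P^-$, and it makes every positive cocharacter negative.
\end{lemma}

\begin{proof}
We may work over $\mathbb C$. Write $X=H\backslash G$, with $H$ reductive. Let $\tau$ be an antiholomorphic Cartan involution of $G$ which preserves $H$, and let $K=G^\tau$. Then $\tau$ acts on $X$, and it fixes pointwise the compact real form $X_c=(H\cap K)\backslash K$, which is Zariski dense.

Let $f_\lambda$ be regular, with $\lambda\in\cC$, and let $x\in X_c$ be a point where $|f_\lambda|$ is maximal on $X_c$. Then $x\in X^\circ$. The function $f'=\overline{f_\lambda\circ\tau}$ is a regular eigenfunction for the Borel subgroup $\tau(B)$, which is opposite to $B$. Its weight on the torus $B\cap\tau(B)$ is $-\lambda$, so its highest weight is $-w_G\lambda$, where $w_G$ is the longest element of $W$. In particular, $-w_G$ preserves $\Lambda$ and $\cC$. On $X_c$ we have $f_\lambda f'=|f_\lambda|^2$, and therefore $d\log f_\lambda=d\log(1/f')$ at $x$.

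Knop's invariant moment map is a $G$-invariant map $T^*X\to\Lambda_{\mathbb C}/W_X$ which sends the value of $d\log f_\lambda$ at any point of $X^\circ$ to the class of $\lambda$ \cite[\S\S 6--7]{Kn90}, \cite[\S 3]{Kn94}. Applying it to both sides of the last equality gives $w_G\lambda\in W_X\lambda$. Such $\lambda$ are Zariski dense in $\Lambda_{\mathbb C}$, so $w_G$ agrees on $\Lambda$ with an element of $W_X$. That element sends $\cC$ to $-\cC$, hence it is $w_0$.
\end{proof}

Let $\Theta^+$ be the part of $\Theta$ where $\theta>0$. By the lemma, $\mu_X:=\mu_{w_0}$ satisfies
\begin{equation}\label{ratio}
\frac{\mu_*(\chi)}{\mu_X(\chi)}=\prod_{(\theta,s,\eta)\in\Theta^+}\Gamma_\eta(\theta,1-s),\qquad\text{where }\ \mu_*(\chi)=\prod_{\gamma\in R_X,\ \gamma>0}\Gamma(-\check\gamma,0)^{-1}.
\end{equation}

\subsection{Asymptotics of test functions}

\subsubsection{}
We say that $\chi$ is \emph{deep} if $\Re\chi$ lies in a sufficiently far translate of $\cC$. Identify $I_{P^-}(\chi^{-1})$ with the space of smooth functions on $X_\emptyset(F)$ that transform under $A$ by $\chi^{-1}\delta^{-1/2}$.

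For fixed $\Phi\in C_c^\infty(X(F))$, the function $\fE_\chi\Phi$ vanishes outside finitely many components of the character group. It is holomorphic for deep $\chi$, since the poles of $\fM_\chi^{-1}$ lie over finitely many hyperplanes $\langle\Re\chi,\bar\beta\rangle=\text{const}$. Its Laurent expansion defines a smooth function $e_\emptyset^*\Phi$ on $X_\emptyset(F)$, which is characterized by the absolutely convergent identity
\begin{equation}\label{asymptotics}
\int_Ae_\emptyset^*\Phi(ax)\,\chi\delta^{1/2}(a)\,da=\fE_\chi\Phi(x)\qquad(\chi\text{ deep}).
\end{equation}
When $X$ is wavefront, and the measures are compatible, this is the asymptotics map of \cite[\S\S 5, 15.4]{SV}. We take \eqref{asymptotics} as the definition in general.

\subsubsection{}\label{sssWhittaker}
The same definitions apply to the Whittaker model of $G^*$, whose asymptotic cone is $N^{*-}\backslash G^*$. For $\Phi\in C_c^\infty(N^{*-},\psi\backslash G^*)$, the horospherical transform
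\[
\fN^*_\chi\Phi(g)=\int_A\int_{N^*(F)}\Phi(ang)\,\chi\delta_*^{1/2}(a)\,dn\,da
\]
is the adjoint of the Jacquet integral. The formula for the local coefficients of principal series \cite[Theorem 3.5]{Sh} states that
\[
\fR_w\fN_\chi^*\sim\prod_{\gamma>0>w\gamma}\Gamma(-\check\gamma,0)\cdot\fN^*_{{}^w\chi}.
\]
So the conclusion of Theorem \ref{thmscattering} holds for the Whittaker model with $\Theta$ empty, and the factor for $w_0$ is $\mu_*$.

\subsection{Relative characters}

\subsubsection{}
On the open cell of $X_\emptyset$, write $x=a\cdot Sn$ with $a\in A_X$ and $n\in U$, and put $\pi_\emptyset(x)=a$. We give $X_\emptyset(F)$ the invariant measure $dx=\delta^{1/2}(a_{w_0})\,\delta(a)\,da\,dn$. Its quotient by $da$ defines a pairing $\langle\ ,\ \rangle$ between $I_{P^-}(\chi^{-1})$ and $I_{P^-}(\chi)$. The \emph{most continuous relative characters} of $X$ are
\[
J_\chi(\Phi_1\otimes\Phi_2)=\langle\fE_\chi\Phi_1,\fE_{\chi^{-1}}\Phi_2\rangle .
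\]
Under the hypotheses of \cite[Theorems 7.3.1 and 15.6.2]{SV}, which hold for instance for symmetric varieties \cite[\S 2.1]{DHS}, they are the Plancherel densities of the most continuous part of $L^2(X)$, with respect to a Haar measure on the unitary characters. This is the reason for considering them, but it is not used in the proofs.

By Lemma \ref{lemmalongest}, the formula
\[
\inv(Sg_1,Sg_2)=a_{w_0}\,\pi_\emptyset(Sg_1g_2^{-1}\dot w_0)
\]
defines a $G$-invariant map from a dense open subset of $X_\emptyset\times X_\emptyset$ to $A_X$. The \emph{horospherical orbital integral} of $\Phi=\Phi_1\otimes\Phi_2$ is the measure
\[
\mathcal O(\Phi)=\inv_*\big(e_\emptyset^*\Phi_1(x)\,e_\emptyset^*\Phi_2(y)\,dx\,dy\big)
\]
on $A$. We extend $J_\chi$ and $\mathcal O$ linearly. We define $J_\chi^*$ and $\mathcal O^*$ in the same way on $C_c^\infty(N^{*-},\psi\backslash G^*)\otimes C_c^\infty(N^{*-},\psi^{-1}\backslash G^*)$.

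Let $\mathcal M$ be the space of measures $f$ on $A$ which are invariant under an open subgroup, and for which the Mellin transform $\int_A\chi f$ converges absolutely when $\chi$ is deep. An element of $\mathcal M$ is determined by its Mellin transform.

\begin{proposition}\label{propMellin}
The measures $\mathcal O(\Phi)$ and $\mathcal O^*(\Phi^*)$ belong to $\mathcal M$, and for deep $\chi$
\[
\int_A\chi\delta^{-1/2}\,\mathcal O(\Phi)=\frac{J_{{}^{w_0}\chi}(\Phi)}{\mu_X(\chi)},\qquad
\int_A\chi\delta_*^{-1/2}\,\mathcal O^*(\Phi^*)=\frac{J^*_{{}^{w_0}\chi}(\Phi^*)}{\mu_*(\chi)}.
\]
\end{proposition}

\begin{proof}
Put $f_i=e_\emptyset^*\Phi_i$, and integrate first over $x$. For $y=Sg$ with $g\in G(F)$, replace $x$ by $x\dot w_0^{-1}g$ and use \eqref{asymptotics}. We find
\[
\int f_1(x)\,\chi\delta^{-1/2}(\inv(x,y))\,dx=\chi(a_{w_0})\int_{U(F)}\fE_\chi\Phi_1(n\dot w_0^{-1}g)\,dn .
\]
The right hand side is $\chi(a_{w_0})\fR_{w_0}^-\fE_\chi\Phi_1(y)$, which is equal to $\mu_X(\chi)^{-1}\fE_{{}^{w_0}\chi}\Phi_1(y)$ by Theorem \ref{thmscattering}. Both sides transform in the same way when $A$ acts on $y$, so the identity holds for all $y\in X_\emptyset(F)$.

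Now integrate against $f_2(y)$. The character ${}^{w_0}\chi^{-1}$ is deep, by Lemma \ref{lemmalongest}, so \eqref{asymptotics} applies again, and gives
\[
\mu_X(\chi)^{-1}\langle\fE_{{}^{w_0}\chi}\Phi_1,\fE_{{}^{w_0}\chi^{-1}}\Phi_2\rangle .
\]
With absolute values inserted, this computation involves two convergent Mellin transforms, an intertwining integral in its domain of convergence, and an integral over a compact flag variety. This justifies it, and shows that $\mathcal O(\Phi)$ is a measure whose Mellin transform converges absolutely. It is invariant under an open subgroup of $A$, because $f_1$ is. The Whittaker case is identical, using \S\ref{sssWhittaker}.
\end{proof}

\subsection{Asymptotic transfer operators}

For $(\theta,s,\eta)\in\Theta^+$, define the multiplicative Fourier convolution
\[
\mathcal F_{\theta,s,\eta}f(a)=\lambda_\eta\lim_{R\to\infty}\int_{|x|\le R}f(\theta(x)^{-1}a)\,|x|^{1-s}\eta(x)\psi(x)\,d^\times x .
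\]
The normalized actions of $A$ on $\mathcal M$ are the conjugates of the translation action by $\delta_*^{1/2}$ on the Kuznetsov side, and by $\delta^{1/2}$ on the side of $X$.

\begin{theorem}\label{thmtransfer}
Let $X$ be an affine homogeneous spherical $G$-variety of any rank, without roots of type $N$. The formula
\begin{equation}\label{Tempty}
\mathcal T_\emptyset f=\delta^{1/2}\cdot\Big(\prod_{(\theta,s,\eta)\in\Theta^+}\mathcal F_{\theta,s,\eta}\Big)\big(\delta_*^{-1/2}f\big)
\end{equation}
defines an automorphism of $\mathcal M$, which intertwines the two normalized actions of $A$. It has the following properties.
\begin{enumerate}
\item The functional $f\mapsto\mu_X(\chi)\int_A\chi\delta^{-1/2}f$ pulls back to $J_{{}^{w_0}\chi}$ under $\mathcal O$, and to $J^*_{{}^{w_0}\chi}$ under $\mathcal T_\emptyset\circ\mathcal O^*$. This property and equivariance determine $\mathcal T_\emptyset$ on the $A$-module generated by the image of $\mathcal O^*$.
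\item Test functions $\Phi$ and $\Phi^*$ satisfy $J_\chi(\Phi)=J_\chi^*(\Phi^*)$ identically in $\chi$ if and only if
\[
\mathcal O(\Phi)=\mathcal T_\emptyset\,\mathcal O^*(\Phi^*).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For fixed $R$, the integral defining $\mathcal F_{\theta,s,\eta}$ is convolution with a measure on $A$. The Mellin transform of that measure converges absolutely for deep $\chi$, because $\theta>0$, so the convolution preserves $\mathcal M$. The limit stabilizes, since $f$ is invariant under an open subgroup. Hence $\mathcal F_{\theta,s,\eta}$ multiplies Mellin transforms by $\Gamma_\eta(\theta,1-s)$, and in particular these operators commute. The multiplier has no zeros or poles for deep $\chi$, so the Laurent expansion of its reciprocal provides an inverse.

By \eqref{ratio}, we now have
\[
\mu_X(\chi)\int_A\chi\delta^{-1/2}\,\mathcal T_\emptyset f=\mu_*(\chi)\int_A\chi\delta_*^{-1/2}f .
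\]
Both assertions follow from Proposition \ref{propMellin} and the injectivity of the Mellin transform.
\end{proof}

Thus, any transfer from the Kuznetsov formula of $G^*$ to $(X\times X)/G$ which respects the most continuous relative characters has \eqref{Tempty} as its horospherical limit.

\begin{remark}
Take $X$ split of rank one. If $G^*=\PGL_2$ and $\xi=e^\gamma$, then $\delta_*^{1/2}=|\xi|^{1/2}$ and $\delta^{1/2}=|\xi|^{s}$, and \eqref{Tempty} becomes
\[
\mathcal T_\emptyset f=|\xi|^{s-\frac12}\Big(\big(|x|^{\frac12-s}\psi(x)dx\big)\star\big(|x|^{\frac12-s'}\psi(x)dx\big)\star f\Big).
\]
If $G^*=\SL_2$ and $\zeta=e^{\gamma/2}$, it becomes $|\zeta|^{s-1}\big((|x|^{1-s}\psi(x)dx)\star f\big)$. These are the two formulas of \cite[\S 3.4]{Sa24}.
\end{remark}

\end{document}
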